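# S-folds, Discrete Torsion, and Seiberg–Witten Curves of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stack of $N$ D3-branes probing a 7-brane and an S-fold supports a 4D $\mathcal N=2$ SCFT of rank $N$. We construct the mass-deformed Seiberg–Witten curves of these theories for every $N$ and for all twenty series, with and without discrete torsion, including the $\mathcal N=3$ series. The curve has genus $N$, lies in the total space of the rank one Weierstrass model, and is computed by polynomial division. Discrete torsion imposes one polynomial relation on the masses. It appears geometrically as the local divisor class of the curve at a $D_4$, $E_6$ or $E_7$ singularity. We prove that these geometries are the only ones compatible with two physical assumptions, regularity and locality of the mass deformation. We check them against D3-brane charges, conformal anomalies, Higgs branch flows and Lagrangian theories.

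## 1 Introduction

Probe branes turn string geometry into exact statements about strongly coupled field theory. For one D3-brane near a stack of 7-branes, the F-theory torus is the Seiberg–Witten curve. For several D3-branes the torus is not enough. Rotations along the 7-brane are a flavor symmetry, and its mass couples the branes to one another.

S-folds [2, 3] provide a large class of such probe theories [4, 5]. Heckman, Lawrie, Rochais, Zhang and Zoccarato [1] determined their flavor algebras by projecting string junctions. For one D3-brane and no discrete torsion, they obtained the curve as a quotient of the F-theory geometry. With torsion they had no such procedure, and proposed to define the geometry by the rank one curves of [7].

The spectra, anomalies and Higgs branch flows of the higher rank theories are now known [5, 6]. Scale invariant rank two curves are studied in [8], and rank one curves for 5D S-folds were recently obtained by tuning masses [9]. To our knowledge, mass-deformed curves at higher rank have been available only for the Lagrangian theories and for some low rank theories of class $\mathcal S$.

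Here we obtain them at every rank. Let $\mu$ be the mass for rotations along the 7-brane, and let $P=u^N+u_1u^{N-1}+\dots+u_N$. The curve is

$$\Sigma_P:\qquad F_P(u,x,y)=0,\qquad y^2=x^3+A(u)x^2+B(u)x+C(u). \tag{1.1}$$

The second equation is the rank one curve, and $F_P=P-\frac12\mu^2xP''+\cdots$ is a polynomial given by a finite recursion. There are two cases.

- **Without torsion**, the rank one curve is in table 1, $\mu$ is free, and $u_N=v^k$, where $k$ is the order of the S-fold and $v$ is a Coulomb branch coordinate.
- **With torsion**, the rank one curve is (5.1), and $\mu$ is a root of the polynomial $q$ in (5.4).

Our statements about these curves are derived below. Their identification with the field theories is conditional on the two assumptions of section 2.2.

Several ingredients are known. The surfaces that appear are those of Sakai [10], and the linear systems are the Du Val systems of [11]. Their relation to Hitchin systems and Hilbert schemes is developed in [12–14]. Without an S-fold, (1.1) is a rewriting of the class $\mathcal S$ curve [15]. Poisson deformations of $(T^2\times\mathbb C)^N/G$, for a reflection group $G$, were proposed as Seiberg–Witten systems in [16], building on [17].

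Section 2 reviews S-folds and section 3 constructs the curves. Sections 4 and 5 treat the cases without and with torsion. Section 6 locates the torsion in the junction lattice, and section 7 computes the anomalies. Two proofs are placed in the Appendices.

## 2 S-folds

### 2.1 Quotients and Discrete Torsion

We follow the notation of [1]. Consider a $\mathbb Z_k$ S-fold and a 7-brane whose rank one probe has a Coulomb branch operator of dimension $\Delta$. The allowed backgrounds are [6]

$$d\equiv k\Delta\in\{2,3,4,6\},\qquad 2\le k\le d. \tag{2.1}$$

For $k=d$ there is no 7-brane. Discrete torsion takes values in $\mathrm{coker}(1-\rho)$, where $\rho\in SL(2,\mathbb Z)$ is the S-fold monodromy. This group is $\mathbb Z_2^2,\mathbb Z_3,\mathbb Z_2,0$ for $k=2,3,4,6$ [3], and $k=5$ has no variant with torsion. There are thus eleven series without torsion and nine with it. The D3-brane charge of the S-fold is $-\frac{k-1}{2k}$ without torsion and $+\frac{k-1}{2k}$ with torsion.

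With torsion the Coulomb branch dimensions are $d,2d,\dots,Nd$. Without torsion the last operator is replaced by an operator $v$ of dimension $N\Delta$. In that case we first pass to the quotient by the $\mathbb Z_k$ symmetry which rotates $v$. We keep the masses of the generic flavor symmetry, all of which preserve this $\mathbb Z_k$.

### 2.2 Physical Input

Let $X$ be the minimal resolution of $(T^2\times\mathbb C)/\mathbb Z_d$. It is the total space of the massless rank one geometry. At zero mass the D3-branes move independently, so the rank $N$ geometry is a symmetric product, resolved by $\mathrm{Hilb}^N(X)$. We make two assumptions about turning on masses.

**(I) Regularity.** The abelian fibration over the Coulomb branch extends to a smooth algebraic family of holomorphic symplectic manifolds, parametrized by the linear masses. The family is proper over $\mathbb C^N\times\{\text{masses}\}$, has Lagrangian fibers, and equals $\mathrm{Hilb}^N(X)$ at zero mass. The masses and the symplectic form have scaling dimension one.

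**(II) Locality.** When $N-1$ D3-branes are far away, the remaining one is described by the rank one theory with the same background masses. When two D3-branes meet far from the origin, they are described by $\mathcal N=2^*$ $SU(2)$ theory. Its adjoint mass is the mass $\mu$ of the hypermultiplet that moves a D3-brane along the 7-brane.

Assumption (I) only asks for a smooth mathematical model, so it allows frozen singularities. At rank one it holds automatically, by simultaneous resolution of ADE singularities.

## 3 Weierstrass Models and Multiple D3-branes

In this section we attach a family of genus $N$ curves to a rank one model, and then state the sense in which it is unique.

### 3.1 The Rank $N$ Curve

Take the Weierstrass model in (1.1), with $\deg A\le1$, $\deg B\le3$ and $\deg C\le5$. Its two-form and scaling dimensions are

$$\Omega=\frac{du\wedge dx}{2y},\qquad [u]=d,\quad [x]=2d-2,\quad [y]=3d-3 .$$

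Let $a_1,b_1,c_1$ be the coefficients of $u,u^3,u^5$ in $A,B,C$, and set $\alpha(s)=c_1s^4+b_1s^2+a_1$.

Near infinity we use $t=ux/y$, $w=x/y$ and $\xi=x^3/y^2$. Then $u=t/w$, $x=\xi/w^2$, $y=\xi/w^3$, and the Weierstrass equation reads

$$\xi=1-w^2A(t/w)-\frac{w^4B(t/w)}{\xi}-\frac{w^6C(t/w)}{\xi^2}. \tag{3.1}$$

Iteration gives $\xi=1-wt\,\alpha(t)+O(w^2)$, a series in $w$ whose coefficients are polynomials in $t$. Define $\phi_{2i}=x^i$ and $\phi_{2i+3}=x^iy$, so that $w^j\phi_j=\xi^{\lfloor j/2\rfloor}$.

*For each polynomial $P$ of degree at most $N$ there is a unique function*

$$F_P=P(u)+\sum_{j=2}^NP_j(u)\,\phi_j,\qquad \deg P_j\le N-j, \tag{3.2}$$

*such that $w^NF_P$ vanishes to order $N-1$ at $(t,w)=(\mu,0)$. It is polynomial in $\mu$ and in the coefficients of $A,B,C$.*

To see this, note that the condition requires the coefficient of $w^a$ to be divisible by $(t-\mu)^{N-1-a}$, for $0\le a\le N-2$. The unknown terms which first appear at order $w^a$ are $u^{N-j-a}\phi_j$, with $2\le j\le N-a$. They contribute $t^{N-j-a}$, and so form a general polynomial of degree at most $N-2-a$. This polynomial must be minus the remainder of the already known terms on division by $(t-\mu)^{N-1-a}$. That fixes the unknowns order by order.

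By uniqueness, $F_P$ is linear in $P$, respects scaling, and does not depend on the bound $N$. The first cases are

$$F_1=1,\quad F_u=u,\quad F_{u^2}=u^2-\mu^2x,\quad F_{u^3}=u^3-3\mu^2ux+2\mu^3y-\mu^4\alpha(\mu)\,x. \tag{3.3}$$

In particular every rank two curve is obtained by one substitution in the rank one curve:

$$x=\frac{u^2+u_1u+u_2}{\mu^2}. \tag{3.4}$$

We will need the expansion

$$F_P=P-\tfrac12\mu^2xP''+O(\mu^3). \tag{3.5}$$

To check it, put $G=w^NP(t/w)$ and $t=\mu+t'$. Modulo $\mu^3$, the right side of (3.5) times $w^N$ is $G+\mu\,\partial_tG+\frac12\mu^2(1-\xi)\partial_t^2G$, with $G$ and its derivatives evaluated at $(t',w)$. Each term has order at least $N-1$ in $(t',w)$, so (3.5) follows from uniqueness.

The construction is invariant under $(y,\mu)\to(-y,-\mu)$. For $k=2$ this is the Weyl reflection of the geometric $SU(2)$.

### 3.2 Special Geometry

The Weierstrass model compactifies to a sextic in $\mathbb P(1,1,2,3)$, which is a del Pezzo surface of degree one. The curve at infinity is the cuspidal cubic $w=0$. The coordinate $t$ parametrizes its smooth locus, along which $\Omega\simeq dw\wedge dt/w$.

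Resolve the ADE singularities and blow up $(t,w)=(\mu,0)$. Call the resulting surface $Y$, the last exceptional curve $E$, and the polar divisor of $\Omega$ on it $D$. The class of $D$ is $\delta=-K_Y$, and

$$[\Sigma_P]=N\delta+E,\qquad \delta^2=0,\quad \delta\cdot E=1,\quad E^2=-1. \tag{3.6}$$

The $F_P$ are all the sections of this class. Adjunction gives genus $N$.

The class $K_Y+\Sigma_P=(N-1)\delta+E$ is the same class at one lower rank. Since $Y$ is rational, its sections give a basis of holomorphic differentials,

$$\omega_j=\mathrm{Res}\,\frac{F_{u^{N-j}}\,\Omega}{F_P}=\mathrm{Res}\,\frac{\partial F_P}{\partial u_j}\frac{\Omega}{F_P},\qquad j=1,\dots,N. \tag{3.7}$$

A charge is a two-chain $\Gamma\subset Y\setminus D$ with boundary on $\Sigma_P$, and its central charge is $Z_\Gamma=\frac1{2\pi i}\int_\Gamma\Omega$. Up to an overall sign, (3.7) gives $\partial Z_\Gamma/\partial u_j=\frac1{2\pi i}\oint_{\partial\Gamma}\omega_j$. This is the special geometry relation. The Seiberg–Witten differential is thus the rank one differential restricted to $\Sigma_P$.

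Closed chains are flavor charges. They form the affine lattice $\widehat D_4,\widehat E_6,\widehat E_7$ or $\widehat E_8$ for $d=2,3,4,6$ [10]. If two curves each meet $D$ once, at $t_1$ and $t_2$, their difference has period $\pm(t_1-t_2)$ by the residue theorem. Hence the finite roots measure the rank one masses, and the imaginary root $\delta$ measures $\mu$.

### 3.3 Separating the D3-branes

By scaling, large Coulomb branch parameters are equivalent to small masses. Three limits are useful.

**(a) All branes separated.** Near $E$, write $t=\mu+\sigma w$. By (3.5), the curve is

$$wP(\sigma)+\mu P'(\sigma)+O(\mu^2)=0. \tag{3.8}$$

At $\mu=0$ it is the union of $E$ and the elliptic fibers over the roots of $P$. Its Jacobian is the product of these fibers, as expected for independent D3-branes. If the roots are distinct and the fibers smooth, a small $\mu\neq0$ smooths every node in (3.8).

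**(b) One brane near the origin.** Scale $u_j\sim\Lambda^j$ for $j<N$ and take $\Lambda\to\infty$. By linearity and (3.3), $F_P/u_{N-1}\to u+u_N/u_{N-1}$ on compact sets. We recover the rank one curve with unchanged $A,B,C$.

**(c) Two branes colliding.** Let $r$ be a simple zero of $P'$ over which the fiber is smooth, and put $u=r+\eta$ with $\eta=O(\mu)$. By (3.5), the curve becomes

$$\eta^2=\mu^2x+\text{const},\qquad \lambda=\eta\,\frac{dx}{2y}, \tag{3.9}$$

over that fiber. This is the $\mathcal N=2^*$ $SU(2)$ curve with adjoint mass $\mu$ [18].

### 3.4 Uniqueness

The following statement is proved in Appendix A.

*Let $N\ge2$. Every mass deformation satisfying (I) is the family of Jacobians of the curves (1.1), up to a redefinition of the $u_j$. Here $A,B,C$ is the maximal deformation of the rank one singularity, and its masses and $\mu$ are linear functions of the given masses.*

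Assumption (II) then fixes these linear functions. Limit (b) shows that $A,B,C$ must be the curve of the rank one S-fold theory. Limit (c) shows that the parameter $\mu$ in (3.2) is the physical mass $\mu$, up to the irrelevant sign. It remains to insert the rank one data.

## 4 S-folds without Torsion

### 4.1 The Curves

Without torsion, the rank one theory is the parent theory together with a free hypermultiplet. The mass $\mu$ is therefore independent of the others. The quotient curves of [1, 6] are listed in table 1, where $M_i$ is a Casimir of degree $i$.

| Background | $d$ | $y^2-x^3$ | 7-brane flavor algebra |
|---|---|---|---|
| $IV^*/\mathbb Z_2$ | 6 | $(M_2u^3+M_8u^2)x+u^5+M_6u^4+M_{12}u^3$ | $F_4$ |
| $I_0^*/\mathbb Z_2$ | 4 | $(u^3+M_4u^2)x+M_2u^4+M_6u^3$ | $B_3$ |
| $IV/\mathbb Z_2$ | 3 | $M_2u^2x+u^4+M_3u^3$ | $A_2$ |
| $I_0/\mathbb Z_2$ | 2 | $fu^2x+gu^3$ | none |
| $I_0^*/\mathbb Z_3$ | 6 | $M_2u^3x+u^5+M_6u^4$ | $G_2$ |
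| $III/\mathbb Z_3$ | 4 | $u^3x+M_2u^4$ | $A_1$ |
| $I_0/\mathbb Z_3$ | 3 | $u^4$ | none |
| $IV/\mathbb Z_4$ | 6 | $M_2u^3x+u^5$ | $A_1$ |
| $I_0/\mathbb Z_4$ | 4 | $u^3x$ | none |
| $II/\mathbb Z_5,\ I_0/\mathbb Z_6$ | 6 | $u^5$ | none |

*Table 1: Rank one input without torsion. The constants $f,g$ encode the gauge coupling.*

At $u=0$ there is a frozen fiber, of type $I_0^*,IV^*,III^*,II^*,II^*$ for $k=2,\dots,6$. The surface is singular at $u=x=y=0$, where $F_P=u_N$. By Appendix B, the hyperplane $u_N=0$ carries the monodromy of the frozen fiber. Undoing the $\mathbb Z_k$ quotient gives the rank $N$ curve,

$$F_P=0,\qquad P=u^N+u_1u^{N-1}+\dots+u_{N-1}u+v^k. \tag{4.1}$$

For $k\ne5$ the geometry is regular at a generic point of $v=0$. There the curve has a cusp, and its normalization has genus $N-1$. The forms $\omega_1,\dots,\omega_{N-1}$ are a basis of holomorphic forms on the normalization, because their numerators vanish at the cusp.

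Near the cusp, rescale $(u,x,y)=(v^k\tilde u,\,v^{2k-2}\tilde x,\,v^{3k-3}\tilde y)$. As $v\to0$ we obtain a smooth cubic, while $\Omega\sim v$ and $F_P\sim v^k$. The form $kv^{k-1}\omega_N$ associated with $\partial/\partial v$ has a nonzero limit on this cubic and vanishes on the other component. The remaining forms vanish on the cubic. So the limiting Jacobian is an abelian variety and the $N$ forms stay independent.

For $k=5$, the base change turns $II^*$ into $II$, and an $H_0$ theory survives on $v=0$.

### 4.2 Lagrangian Examples

Two rank two members of the list can be compared with known solutions.

**The $SO(4)$ theory.** For $I_0/\mathbb Z_2$, write the rank one curve as $y^2=\prod_i(x-e_iu)$ and put $\hat u=u+v^2/u$. Then (3.4) gives $\mu^6y^2=u^3\prod_i(\hat u+u_1-\mu^2e_i)$. The functions $\eta_\pm=\mu^3y(u\pm v)/u^2$ satisfy

$$\eta_\pm^2=(\hat u\pm2v)\prod_i(\hat u+u_1-\mu^2e_i).$$

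With $\mu^2x'=\hat u+u_1$, each of these is the elliptic quotient of (3.9) with function field generated by $x'$ and $\eta y$. We obtain two $\mathcal N=2^*$ $SU(2)$ theories with moduli $u_1\mp2v$, as required.

**The $SU(3)$ theory.** For $I_0/\mathbb Z_3$ and $N=2$, the theory is $\mathcal N=4$ $SU(3)$ at $\tau=e^{2\pi i/3}$ [3]. Set $\mu=1$. Away from the origin, the singular points of $u^2+u_1u+v^3=x$ on $y^2=x^3+u^4$ lie at $(u,x,y)=(r^3,-r^4,0)$. With $\nu=1+3r^2$, the discriminant is

$$27v^3=\nu(\nu-1)^2,\qquad 27u_1^2=4(\nu-1)(\nu+1)^2 .$$

The Donagi–Witten curve [18] is $\kappa^3-3\kappa x+2y+U_2\kappa+U_3=0$ on $y^2=x^3-\frac1{27}$. It is singular when $U_2=3(x-\kappa^2)$ and $\kappa y=x^2$. Putting $x=\kappa^2/\nu$ gives

$$U_2^3=-\nu(\nu-1)^2,\qquad 27U_3^2=4(\nu-1)(\nu+1)^2 .$$

The two discriminants coincide under $U_2=-3v$ and $U_3=u_1$.

## 5 S-folds with Discrete Torsion

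### 5.1 A Uniform Rank One Model

The rank one curves with torsion are the general deformations that keep a frozen fiber of type $I_4$, $I_1^*$ or $IV^*$, for $k=2,3,4$ respectively [7]. By Tate's algorithm all nine can be written as

$$y^2=x^3+(a_1u+a_0)x^2+u^2(b_1u+b_0)x+u^4(c_1u+c_0). \tag{5.1}$$

For $k=3$ we set $a_0=b_0=0$ and $c_0=\gamma^2$. For $k=4$ we also set $a_1=0$. Coefficients of negative dimension vanish. We normalize $c_1=1$ for $d=6$, $b_1=1$ for $d=4$, and $c_0=1$ for $d=3$. For $d=2$, the constants $a_1,b_0$ encode the coupling.

Substituting $x=u^2/s^2$ in (5.1) gives

$$y^2=\frac{u^4}{s^6}\Big[\big(u+\tfrac12s^2\alpha(s)\big)^2-\tfrac14s^2Q(s)\Big],\qquad Q(s)=s^2\alpha(s)^2-4(c_0s^4+b_0s^2+a_0). \tag{5.2}$$

Each nonzero root of $Q$ therefore defines a section

$$R_s:\qquad x=\frac{u^2}{s^2},\qquad y=\frac{u^2}{s^3}\Big(u+\tfrac12s^2\alpha(s)\Big), \tag{5.3}$$

which meets the curve at infinity at $t=s$. For $k=3,4$ the polynomial $Q$ factorizes, and we define

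$$q(s)=\begin{cases}Q(s),&k=2,\\ \alpha(s)-2\gamma s,&k=3,\\ \alpha(s)/s-2\gamma,&k=4.\end{cases} \tag{5.4}$$

It has $d-k+1$ roots, counted up to sign when $k=2$.

These roots are the masses of the neutral hypermultiplets on the Coulomb branch. For $d=6$, those hypermultiplets transform in the $\mathbf{10}$ of $C_5$, the $\mathbf4$ of $A_3$ and the $\mathbf3$ of $A_2$ [7], and the Weyl group permutes the roots of $q$ as it does these weights. The normalization also agrees. On the resolved del Pezzo surface, $R_s$ and $R_{s'}$ are disjoint $(-1)$-curves for $s'\ne\pm s$, so their difference is a root of period $s-s'$. The cases $d<6$ follow by mass flows, which send some roots of $q$ to infinity.

### 5.2 Rank $N$ and the Flavor Symmetry

With torsion, the hypermultiplet that moves the D3-brane along the 7-brane is one of these neutral hypermultiplets [4, 5]. Its mass is $\mu$. The rank $N$ curve is therefore

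$$F_P=0\ \text{ on the surface (5.1)},\qquad q(\mu)=0. \tag{5.5}$$

Table 2 solves the constraint. Comparing coefficients with (5.4) expresses the curve in terms of the masses. One coefficient remains free in each of two rows: $c_0$ is the Casimir of the extra $A_1$ in the second, and $a_1$ is the $U(1)$ mass in the third.

| Background | $d$ | $q(s)$ | 7-brane flavor algebra |
|---|---|---|---|
| $IV^*/\widehat{\mathbb Z}_2$ | 6 | $(s^2-\mu^2)\prod_{i=1}^4(s^2-m_i^2)$ | $C_4$ |
| $I_0^*/\widehat{\mathbb Z}_2$ | 4 | $(s^2-\mu^2)\prod_{i=1}^2(s^2-m_i^2)$ | $C_2\oplus A_1$ |
| $IV/\widehat{\mathbb Z}_2$ | 3 | $-4(s^2-\mu^2)(s^2-m_1^2)$ | $A_1\oplus U(1)$ |
| $I_0/\widehat{\mathbb Z}_2$ | 2 | $(a_1^2-4b_0)(s^2-\mu^2)$ | none |
| $I_0^*/\widehat{\mathbb Z}_3$ | 6 | $(s-\mu)\prod_{i=1}^3(s-m_i+\frac\mu3)$, $\ \sum m_i=0$ | $A_2$ |
| $III/\widehat{\mathbb Z}_3$ | 4 | $(s-\mu)(s-m_1)$ | $U(1)$ |
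| $I_0/\widehat{\mathbb Z}_3$ | 3 | $-2(s-\mu)$ | none |
| $IV/\widehat{\mathbb Z}_4$ | 6 | $(s-\mu)\big((s+\frac\mu2)^2-m_1^2\big)$ | $A_1$ |
| $I_0/\widehat{\mathbb Z}_4$ | 4 | $s-\mu$ | none |

*Table 2: Mass dependence with discrete torsion.*

For example, the mass-deformed $\mathcal N=3$ theory with $k=3$ and torsion has curve $F_P=0$ on $y^2=x^3+2\mu ux^2+u^4$, at every rank.

The table explains the symmetry enhancement at rank one. For $N=1$, $F_P=u+u_1$ does not single out any root of $q$, so the curve has the enhanced Weyl symmetry. For $N\ge2$ the root $\mu$ is distinguished. Its stabilizer gives the Weyl group of the algebra found by junction projection in [1].

The case $I_0/\widehat{\mathbb Z}_2$ tests the constraint at all $N$. The maximal family for $d=2$ describes $USp(2N)$ with an antisymmetric of mass $\mu$ and four fundamentals [16]. The $I_4$ condition gives the fundamentals a common mass $m$. The section $R_s$ then corresponds to a flavor root of period $2m$, so (5.5) says $m=\mu/2$. For $\ell(a)=a^2\log a$, we have $4\ell(a+\mu/2)=\ell(2a+\mu)$ up to a quadratic polynomial. At one loop the fundamentals thus supply exactly the weights $\pm2a_i$ that complete the antisymmetric to an adjoint of mass $\mu$.

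## 6 String Junctions

Closed string junctions lift to two-cycles of the elliptic surface. We now show that the two kinds of S-fold have the same configuration of frozen two-cycles, and differ in how $\Sigma_P$ meets it. We take $k\neq5$ and generic masses.

### 6.1 Torsion as a Divisor Class

Without torsion, the curves over the origin form the Dynkin diagram

$$\mathfrak g_k=D_4,\ E_6,\ E_7,\ E_8\qquad\text{for }k=2,3,4,6,$$

and $\Sigma_P$ has zero intersection with each of them.

With torsion, the curves over the origin form only $A_3$, $D_5$ or $E_6$. However, the constraint $q(\mu)=0$ makes the $(-1)$-curve $R_\mu$ pass through the point that we blow up. Its strict transform $R$ obeys

$$R^2=-2,\qquad \delta\cdot R=0,\qquad \Sigma_P\cdot R=E\cdot R=1. \tag{6.1}$$

Along $R_\mu$, both $x$ and $y$ vanish to second order at $u=0$. Tate's algorithm then shows that $R$ meets the middle node of $A_3$, a spinor node of $D_5$, or a minuscule node of $E_6$. Adding $R$ gives $D_4$, $E_6$ or $E_7$. This is again $\mathfrak g_k$, and $R$ is one of its minuscule nodes.

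Contract $\mathfrak g_k$ to a point. The local class group of this singularity is the weight lattice modulo the root lattice, namely $\mathbb Z_2^2,\mathbb Z_3,\mathbb Z_2,0$. It coincides with $\mathrm{coker}(1-\rho)$. We conclude that *the local class of the Seiberg–Witten curve is zero without torsion, and is a nonzero element of the discrete torsion group with torsion.*

The minuscule weight $\varpi$ dual to $R$ has norm $1,\frac43,\frac32$ for $k=2,3,4$. These are the ratios of the Cartan determinants without and with $R$, and they equal $2(k-1)/k$. The image $\overline\Sigma$ of the curve on the contracted surface has self-intersection $2N-1$ without torsion and $2N-1+\varpi^2$ with it. In both cases the total D3-brane charge is

$$N\mp\frac{k-1}{2k}=\frac12\Big(\overline\Sigma^{\,2}+\frac1k\Big). \tag{6.2}$$

The charge shift $(k-1)/k$ was not used in deriving (5.5), so this is an independent check.

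### 6.2 Completeness

There is a converse. *A class $\Sigma$ on $Y$ with $\delta\cdot\Sigma=1$, which is non-negative on all curves orthogonal to $\delta$, equals $N\delta+E'$ for some integer $N$ and some $(-1)$-curve $E'$.*

Indeed, $\Sigma^2$ is odd by adjunction, say $2N-1$. Then $E'=\Sigma-N\delta$ has square $-1$ and is effective by Riemann–Roch. Since $\delta$ is nef, we can write $E'=L+L'$, where $L$ is irreducible, $\delta\cdot L=1$ and $\delta\cdot L'=0$. Now

$$-1=L^2+L\cdot L'+E'\cdot L',$$

where $L^2\ge-1$ and the other two terms are non-negative. Hence both of those terms vanish, and $L'^2=0$. By the Hodge index theorem $L'$ is a multiple of $\delta$, and $L\cdot L'=0$ forces $L'=0$.

Suppose the $(-2)$-curves in $Y\setminus D$ form exactly $\mathfrak g_k$. Take any divisor class on the contracted surface which meets $D$ once. It has a unique lift whose restriction to $\mathfrak g_k$ is zero or a minuscule weight. Apply the statement above and contract $E'$.

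In the first case we obtain a model of table 1. In the second we obtain (5.1), together with a section through the blown-up point on which $x$ vanishes to second order at $u=0$. That section is (5.3), so $q(\mu)=0$. The families (4.1) and (5.5) are therefore exhaustive. Moreover, all nonzero torsion classes give the same family, as was found case by case for the flavor algebras in [1].

### 6.3 Higgs Branch Flows

The curves reproduce both flows described in [5, 6].

First, make a neutral hypermultiplet other than the one of mass $\mu$ massless. The condition $q(0)=0$ sets $a_0$, $a_1$ or $\gamma$ to zero for $k=2,3,4$. The frozen fiber becomes $I_0^*$, $IV^*$ or $III^*$. This is the flow to the theory of the same rank without torsion.

Second, start without torsion for $k=2$ or $3$, and tune a mass so that $\mathfrak g_k$ enlarges to $D_5$ or $E_7$. On $u_N=0$ the curve splits off the highest root $\theta$, leaving a class $\Sigma_P-\theta$ of genus $N-1$. This class meets only the node adjacent to the affine node, which is a minuscule node of $D_4\subset D_5$ or $E_6\subset E_7$. By section 6.2 it is a rank $N-1$ curve with torsion. The constraint $q(\mu)=0$ thus emerges from a family on which it was never imposed.

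## 7 Anomalies

The conformal anomalies follow from the discriminant [19, 7]:

$$12c=2N+h+\sum_i\Delta(\mathcal D_i)\,\beta_i,\qquad 24a=12c+3\sum_j(2\Delta_j-1). \tag{7.1}$$

Here $h$ counts neutral hypermultiplets, $\Delta_j$ are the Coulomb branch dimensions, and $\Delta(\mathcal D_i)$ is the dimension of the equation of a discriminant component. The weight $\beta_i=(12c_i-2-h_i)/\Delta_i$ is computed in the rank one theory on that component. A single node has $\beta=1$.

Let $n=12(d-1)/d$, and let $\chi_0$ be the Euler number of the frozen fiber. Appendix B shows that for generic masses the discriminant has two parts. One is $u_N=0$, of dimension $dN$. The other consists of curves with one non-separating node and has dimension

$$dN\,\big[\,n-\chi_0+3(N-1)\,\big]. \tag{7.2}$$

**With torsion.** For $k=2,3,4$ we have $\chi_0=4,7,8$, and the frozen theories have $\beta=1,3,\frac72$ [7]. Thus $\chi_0-\beta=6(k-1)/k$. Each D3-brane contributes one neutral hypermultiplet, and the other roots of $q$ contribute $d-k$ more. With $h=N+d-k$,

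$$12c=3dN^2+(3d+6\Delta-9)N+d-k,\qquad 24a=6dN^2+(6d+6\Delta-12)N+d-k .$$

**Without torsion.** Here $h=N$. For $k\ne5$ we have $\chi_0=12(k-1)/k$, and $v=0$ does not contribute. For $k=5$ we have $\chi_0=10$, and the $H_0$ theory on $v=0$ adds $2N\Delta$. In all cases

$$12c=3dN^2+(12\Delta-3d-9)N,\qquad 24a=6dN^2+(18\Delta-6d-12)N .$$

These formulas agree with the known values for all twenty series [1, 6], including the terms of order $N^0$.

## 8 Conclusions

We have given Seiberg–Witten curves for any number of D3-branes on any of the S-fold backgrounds, with all masses of the generic flavor symmetry. The same singular surface underlies the cases with and without discrete torsion. The torsion specifies the divisor class of the curve.

Two limitations remain. Assumption (I) is a regularity hypothesis that we have not derived from string theory. Also, the theories without torsion can have additional masses at $N\le2$ which break the $\mathbb Z_k$ symmetry, and these are not included.

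It would be natural to replace the cuspidal curve at infinity by a nodal one. This should give higher rank versions of the 5D curves of [9].

## A Uniqueness of the Deformation

Here we prove the statement of section 3.4. Write $\mathcal H=\mathrm{Hilb}^N(X)$, with $N\ge2$.

**A regular family.** Consider parabolic Higgs bundles of rank $Nd$ on $\mathbb P^1$, with punctures of type

$$(d_i)=(2,2,2,2),\ (3,3,3),\ (4,4,2),\ (6,3,2)\qquad\text{for }d=2,3,4,6 .$$

The residue at the $i$-th puncture has $d_i$ eigenvalues of multiplicity $Nd/d_i$. At the first puncture, split one multiplicity $N$ as $(N-1)+1$. Modulo the trace condition and scalar shifts, the eigenvalues give $5,7,8,9$ masses. This number is $b_2(X)$.

For generic parabolic weights these moduli spaces form a smooth symplectic family, proper over the Hitchin base [20]. Groechenig's theorem [13] states that, for suitable weights, the massless member is $\mathcal H$, with Hitchin map factoring through the symmetric product. So this family satisfies (I).

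**Its spectral curves.** Compactify the twisted cotangent bundle by a section $S_\infty$. Blow up the eigenvalues on the fibers $f_i$ over the punctures, except for the split-off one of multiplicity one. Let $E$ be the exceptional curve over the eigenvalue of multiplicity $N-1$. The spectral class is $N\delta'+E$, where $\delta'$ is orthogonal to $S_\infty$ and the $f_i$, and $\delta'^2=0$, $\delta'\cdot E=1$.

The symplectic form has polar divisor $2S_\infty+\sum f_i$, with $f_i^2=-d_i$. For $d=2$ this is a configuration of type $I_0^*$. Otherwise, contract $S_\infty$, then $f_3$ if $d\ge4$, and then $f_2$ if $d=6$. The polar divisor becomes of type $IV$, $III$ or $II$, and the Hodge index theorem gives $\delta'=-K$.

Contracting $E$ now gives a degree one weak del Pezzo surface. Its anticanonical pencil is the family of rank one spectral curves, so its anticanonical model is the maximal Weierstrass model. The spectral curves have class (3.6), and hence are the $\Sigma_P$. The rank one masses and $\mu$ are periods of $\Omega$, and are linear coordinates on the mass space.

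**Periods determine a deformation.** Extensions of a symplectic deformation by one order are classified by $\mathbb H^2(\mathcal H,\Omega^{\ge1})$ [21]. This group sits in an exact sequence

$$H^1(\mathcal H,\mathcal O)\to\mathbb H^2(\mathcal H,\Omega^{\ge1})\to H^2(\mathcal H,\mathbb C).$$

The last group has scaling dimension zero. Since $\mathcal H$ resolves the rational singularities of $(T^2\times\mathbb C)^N/(\mathbb Z_d\wr S_N)$, the first group is

$$\big(H^1(T^{2N},\mathcal O)\otimes\mathbb C[z_1,\dots,z_N]\big)^{\mathbb Z_d\wr S_N}.$$

There is no invariant of degree zero in the $z_i$, so this group has strictly positive dimensions.

Suppose two deformations agree through order $\ell-1$ in the masses. Their difference at order $\ell$ has coefficients of dimension $1-\ell$. For $\ell\ge2$ it therefore vanishes. For $\ell=1$ it is determined by its image in $H^2(\mathcal H,\mathbb C)$, which is the difference of the classes of the two symplectic forms.

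Two deformations with the same linear period map are thus formally and equivariantly isomorphic. Properness and the positive grading make the isomorphism algebraic, by Grothendieck's existence theorem. It preserves the fibration, because the $u_j$ and the masses generate the ring of global functions.

**Every period map occurs.** The fibers are Lagrangian, so the period map lands in the kernel of restriction to a generic fiber. We have $b_2(\mathcal H)=b_2(X)+1$, and an ample class restricts nontrivially. The kernel therefore has dimension at most $b_2(X)$.

The period map of the Hitchin family is injective. Otherwise, by the previous step, the family would be trivial along a line of nonzero masses. If $\mu\ne0$, limit (c) produces non-separating nodes and hence infinite monodromy, whereas the massless monodromy is finite. If $\mu=0$, the geometry is a symmetric product of the rank one geometry, whose singular fiber is undeformed only at zero mass. Both cases give a contradiction.

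The Hitchin periods therefore fill the kernel. Every deformation satisfying (I) is a linear pullback of the Hitchin family, as claimed.

## B The Discriminant

Fix generic masses. The rank one model then has the frozen fiber and $n-\chi_0$ fibers of type $I_1$ [7].

**Every component is monic in $u_N$.** By limit (a) and scaling, $\Sigma_P$ is smooth at large $u_j$ in any direction where $P$ has distinct nonzero roots. The part of highest dimension in the equation of a component can thus vanish only where $u_N\,\mathrm{disc}(P)=0$. It is a product of powers of $u_N$ and $\mathrm{disc}(P)$, and so contains a pure power of $u_N$. Its dimension is therefore $dN$ times its degree in $u_N$. It suffices to vary $u_N$, with the other $u_j$ large and generic.

**The total count.** The curves on such a line are the level sets of one function on $V=Y\setminus(D\cup E)$. This is the elliptic surface over the $u$-plane with its zero section removed, so $\chi(V)=n-1$.

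Every curve meets $D$ once. By (3.8), it meets $E$ transversally in $N-1$ points that do not depend on $u_N$. Nothing degenerates at infinity, and a smooth level set has Euler number $2-3N$. The Euler number jumps at the singular level sets therefore add up to

$$(n-1)-(2-3N)=n+3(N-1). \tag{B.1}$$

Every non-exceptional component of a level set reaches $D\cup E$, so it is reduced. Critical points off the exceptional locus are thus isolated, and each contributes at least one to (B.1).

**Locating the singular curves.** We find three kinds.

1. In limit (b), the function is a small perturbation of $u$. The $n-\chi_0$ nondegenerate critical points of $u$ persist, with distinct critical values.
2. At the singular point of the surface, $(F_P-u_N)/u_{N-1}$ is a small perturbation of $u$ within the maximal ideal. On the resolution, the divisor of $u$ is the fundamental cycle plus a curve transverse to it. This is an open condition, so the local fiber and its monodromy are unchanged. It contributes $\chi_0$, at $u_N=0$.
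3. Near each of the $N-1$ zeros of $P'$, the function $\eta^2-\mu^2x$ of limit (c) has three nondegenerate critical points, at $\eta=y=0$. Their critical values are distinct.

These contributions exhaust (B.1), so there are no other singularities. The nodes in the first case are non-separating because they come from $I_1$ fibers. Those in the third are non-separating because $x-e_i$ is not a square on an elliptic curve, where $e_i$ is a root of the Weierstrass cubic. This proves (7.2).
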